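\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{{\sc Example}}
\newtheorem{remark}[theorem]{{\sc Remark}}
\DeclareMathOperator{\rpc}{rpc}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ssup}{ssup}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\con}{\subseteq}
\newcommand{\mc}{\mathcal}
\newcommand{\mk}{\mathfrak}
\newcommand{\cat}{{}^\frown}
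\newcommand{\MA}{\mathrm{MA}(\omega_1)}

\title{Linking maps and the point character of $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B26, 46B80, 03E35, 54E15}
\keywords{Uniform covers, Nonseparable Banach spaces, Lipschitz embeddings, Martin's Axiom}

\begin{document}

\begin{abstract}
We study how many members of a bounded uniform cover of $\ell_\infty$ must have a point in common. We prove that the corresponding cardinal, the point character of $\ell_\infty$, is not determined by the size of the continuum. For every $\la$ of uncountable cofinality and every $n<\om$, it is consistently equal to $\la$ while $\mk c=\la^{+n}$, and no larger gap is possible. We also prove that under Martin's Axiom for $\om_1$ a Banach space of density $\om_1$ embeds coarsely, uniformly or bi-Lipschitzly into $\ell_\infty$ exactly when it embeds bi-Lipschitzly into $c_0(\om_1)$. This equivalence fails under the Continuum Hypothesis. Both results rest on a Helly-type theorem, which allows one to cover close pairs of points in place of balls.
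\end{abstract}
\maketitle

\section{Introduction}

Recall that a cover of a metric space is \emph{uniform} when, for some $r>0$, each ball of radius $r$ is contained in one of its members, and that it is \emph{bounded} when the diameters of its members have a finite upper bound. The \emph{(reduced) point character} $\rpc X$ of an infinite-dimensional normed space $X$ is the least infinite cardinal $\la$ such that $X$ has a bounded uniform cover in which each point lies in fewer than $\la$ members. It is an infinite version of the covering dimension. It originates in the question of A. H. Stone whether his paracompactness theorem has a uniform analogue, which was answered negatively by J. Pelant \cite{Pe1} and E. V. Shchepin \cite{Sh}.

For Banach spaces this cardinal governs the nonseparable versions of the theorem of I. Aharoni \cite{Ah} that separable metric spaces embed bi-Lipschitzly into $c_0$. By results of Pelant \cite{Pe2} and A. Swift \cite{Sw}, the equality $\rpc X=\om$ is equivalent to the existence of a bi-Lipschitz, a uniform, or a coarse embedding of $X$ into some $c_0(\Gamma)$. It can fail already at density $\om_1$, as was shown for $C[0,\om_1]$ by Pelant, P. Holick\'y and O. Kalenda \cite{PeHoKa}. The other natural target for such embeddings is $\ell_\infty$. N. J. Kalton \cite{Ka} proved that $C[0,\om_1]$ does not embed uniformly into $\ell_\infty$ either, while every space with an unconditional basis and density at most $\mk c$ embeds there bi-Lipschitzly.

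The point character of $\ell_p(\Gamma)$ for finite $p$ is well understood. Pelant and V. R\"odl \cite{PeRo} proved that $\rpc \ell_p(\la)=\la$ for uncountable limit cardinals $\la$. C. Avart, P. Komj\'ath and R\"odl \cite{AvKoRo} proved that $\rpc\ell_1(\la^{+n})=\la$ for every infinite limit cardinal $\la$ and every $n<\om$. P. H\'ajek, M. Johanis and Th. Schlumprecht \cite{HaJoSc} obtained similar results for the spaces $L_p(\mu)$ and for many lattices of finite cotype.

The case $p=\infty$ has remained undetermined. The bounds recorded in the survey \cite{HaJoSc} are the trivial $\rpc\ell_\infty\le \mk c$ and those that come from the copy of $\ell_1(\mk c)$ in $\ell_\infty$. They give no information when $\mk c<\aleph_\om$. The inequality $\rpc \ell_\infty>\om$ is attributed in \cite{PeRo} to an unpublished argument of Pelant, and it appears as a question in \cite{GoLaZi} and \cite{HaJoSc}. Since we need it, we include a proof. Our main concern is with upper bounds, and we show that the value of $\rpc\ell_\infty$ is essentially arbitrary (Theorem \ref{values}).

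\begin{thm*}
One always has $\mk b\le \rpc\ell_\infty\le\mk c<(\rpc\ell_\infty)^{+\om}$. Conversely, assume $V=L$, let $\la$ be a cardinal of uncountable cofinality and let $n<\om$. Then there is a ccc forcing extension in which $\rpc\ell_\infty=\la$ and $\mk c=\la^{+n}$.
\end{thm*}

In particular, if $\mk c=\aleph_n$ with $1\le n<\om$, the possible values of $\rpc\ell_\infty$ are exactly $\aleph_1,\dots,\aleph_n$. The only values that the theorem leaves undecided are the singular cardinals of countable cofinality.

Our second result concerns subspaces. It shows that the obstruction to embedding $\ell_\infty$ into $c_0(\Gamma)$ need not be visible at density $\om_1$, so that at this density the two targets mentioned above can be interchangeable (Theorem \ref{MAthm}).

\begin{thm*}
Assume $\MA$. The following are equivalent for a Banach space $X$ of density $\om_1$.
\begin{enumerate}[(a)]
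\item $X$ embeds bi-Lipschitzly into $c_0(\om_1)$.
\item $X$ embeds bi-Lipschitzly into $\ell_\infty$.
\item $X$ embeds coarsely or uniformly into $\ell_\infty$.
\end{enumerate}
\end{thm*}

The equivalence is false under the Continuum Hypothesis, and under $\MA$ it does not extend to density $\om_2$.

The difficulty in both theorems is that a uniform cover has to capture entire balls, whereas interpolation arguments and forcing with finite conditions handle only finitely many points at a time. We therefore introduce \emph{linking maps}. Such a map assigns to each point a small set of nearby points, in such a way that any two close points receive intersecting sets. The key result, Theorem \ref{pairs}, says that for regular $\la$ and densities below $\la^{+\om}$ a linking map with values of size less than $\la$ already gives $\rpc X\le\la$. It is proved by stepping up through the successors of $\la$, as in the characterization of the cardinals $\aleph_n$ by C. Kuratowski \cite{Kur}. Its closest predecessor is the coloring theorem of Avart, Komj\'ath, T. \L uczak and R\"odl \cite{AvKoLuRo} on which \cite{AvKoRo} is based.

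Section 2 fixes the terminology and restates the point character in terms of maps. Section 3 contains the passage from pairs to balls. The lower bounds are proved in Section 4. In Section 5 we build linking maps on $\ell_\infty$ from the Freese--Nation property studied by S. Fuchino, S. Koppelberg and S. Shelah \cite{FuKoSh}, and deduce the first theorem. In Section 6 we force linking maps on subspaces and deduce the second.

\section{Basic definitions}

Normed spaces are real and infinite-dimensional, and $B(x,r)$ denotes a closed ball. A map $\varphi$ between metric spaces is a \emph{uniform embedding} when it is injective and both $\varphi$ and $\varphi^{-1}$ are uniformly continuous. It is a \emph{coarse embedding} when, for every set of pairs $(x,y)$, the distances $d(x,y)$ are bounded if and only if the distances $d(\varphi(x),\varphi(y))$ are.

We write $[S]^{<\ka}$ for the family of subsets of $S$ of size less than $\ka$, and $\la^{+n}$ for the $n$th successor of $\la$; also $\la^{+\om}:=\sup_n\la^{+n}$. For $f,g\in\om^\om$, the relations $f\le^*g$ and $f<^*g$ mean that the corresponding inequality holds at all but finitely many coordinates. The least size $\mk b$ of a $\le^*$-unbounded set is regular and uncountable, and there is a $<^*$-increasing sequence of length $\mk b$. Martin's Axiom for $\om_1$ dense sets, $\MA$, implies $\mk b>\om_1$. For forcing we refer to \cite{Kun}.

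We use the following known facts. Part (a) is due to Pelant and Swift (see \cite[Theorem 14]{HaJoSc}), (b) is elementary (see \cite{HaJoSc}), (c) is from \cite{PeRo}, and (d) is a case of the theorem of Kalton quoted above.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}[(a)]
\item A normed space $X$ satisfies $\rpc X=\om$ if and only if it embeds bi-Lipschitzly into some $c_0(\Gamma)$. The same holds for uniform and for coarse embeddings.
\item If $Y$ is a subspace of $X$, then $\rpc Y\le\rpc X\le\dens X$.
\item $\rpc\ell_p(\la)=\la$ for every uncountable limit cardinal $\la$ and $1\le p<\infty$.
\item $c_0(\mk c)$ embeds bi-Lipschitzly into $\ell_\infty$.
\end{enumerate}
\end{theorem}

\begin{definition}[Selectors and linking maps]
Let $X$ be a normed space and let $\la$ be an infinite cardinal.
\begin{enumerate}[(a)]
\item A \emph{$\la$-selector} is a map $c:X\to X$ such that $\sup_{x}\|c(x)-x\|<\infty$ and $|c[B(x,1)]|<\la$ for every $x\in X$.
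\item A \emph{$\la$-linking map} is a map $F:X\to[X]^{<\la}$ such that, for some constant $R$, one has $F(x)\con B(x,R)$ for every $x$, and
\[F(x)\cap F(y)\ne\emptyset\quad\text{whenever }\|x-y\|\le1.\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{selector}
$\rpc X\le\la$ if and only if $X$ has a $\la$-selector. In that case $X$ has a $\la$-linking map.
\end{proposition}

\begin{proof}
Let $\mc U$ be a cover witnessing $\rpc X\le\la$. After a dilation, each ball $B(x,1)$ lies in some $U_x\in\mc U$. Fix a point in each nonempty member of $\mc U$, and let $c(x)$ be the one fixed in $U_x$. If $y\in B(x,1)$ then $x\in U_y$. Hence $c$ is a $\la$-selector.

Conversely, let $c$ be a $\la$-selector and put $F(x):=c[B(x,1)]$. If $\|x-y\|\le1$ then $c(x)\in F(x)\cap F(y)$, so $F$ is a $\la$-linking map. The sets $V_z:=\{x:z\in F(x)\}$ have uniformly bounded diameters, each point lies in fewer than $\la$ of them, and $B(x,1)\con V_{c(x)}$.
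\end{proof}

Linking maps are much easier to find than selectors.

\begin{example}\label{lp}
For $1\le p<\infty$, every space $\ell_p(\Gamma)$ has an $\om$-linking map. For each finite $A\con\Gamma$, let $P_A$ be the coordinate projection and fix a maximal $1$-separated subset $N_A$ of $\ell_p(A)$. For each $x$ choose a finite set $A(x)$ with $\|x-P_{A(x)}x\|\le1$, and let
\[F(x):=B(x,5)\cap\bigcup_{A\con A(x)}N_A.\]
This set is finite. If $\|x-y\|\le 1$ and $A=A(x)\cap A(y)$, then $\|x-P_Ax\|\le3$. So any point of $N_A$ within distance $1$ of $P_Ax$ lies in $F(x)\cap F(y)$.
\end{example}

\section{From pairs to balls}

By Example \ref{lp} and Theorem \ref{known}(c), a linking map does not give a selector in general. We show here that it does for the first $\om$ cardinals above $\la$.

\begin{theorem}\label{pairs}
Let $\la$ be an infinite cardinal and let $X$ be a normed space with $\dens X<\la^{+\om}$. If $X$ has a $\cf(\la)$-linking map, then $\rpc X\le\la$.
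\end{theorem}

There are two steps. The first is purely combinatorial. It says that small sets can be enlarged once and for all so that the intersection of any family of enlargements contains the intersection of a bounded number of the original sets.

\begin{lemma}[Helly property]\label{helly}
Let $|S|\le\la^{+n}$ and $m:=2^{n+1}-1$. There is a map $\cl:[S]^{<\cf(\la)}\to[S]^{<\la}$ such that every nonempty family $\mc A\con[S]^{<\cf(\la)}$ has members $A_1,\dots,A_m$, not necessarily distinct, with
\[A_1\cap\dots\cap A_m\con\cl(A)\quad\text{for every }A\in\mc A.\]
\end{lemma}

\begin{proof}
We may assume that $S=\la^{+n}$, and we use induction on $n$. For a set $A$ of ordinals let $\ssup A:=\sup\{\alpha+1:\alpha\in A\}$. When $n=0$, let $\cl(A)$ be the ordinal $\ssup A$, which is less than $\la$, and choose $A_1\in\mc A$ with $\ssup A_1$ least possible.

Suppose that $\cl'$ and $m$ work for $\mu=\la^{+n}$. For each $\beta<\mu^+$ fix an injection $e_\beta:\beta+1\to\mu$. Given $A\in[\mu^+]^{<\cf(\la)}$, define
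\[
A^*:=\{e_\beta(\alpha):\alpha,\beta\in A,\ \alpha\le\beta\},\qquad
\cl(A):=\bigcup_{\beta\in A}e_\beta^{-1}[\cl'(A^*)].
\]
Then $|A^*|<\cf(\la)$ and $|\cl(A)|<\la$. Fix a nonempty family $\mc A$. By the inductive hypothesis there are $A_1,\dots,A_m\in\mc A$ such that
\begin{equation}\label{ind}
A_1^*\cap\dots\cap A_m^*\con\cl'(A^*)\quad\text{for every }A\in\mc A.
\end{equation}
Among all intersections of $m+1$ members of $\mc A$, repetitions allowed, choose one, $D$, with $\ssup D$ least possible. The set $D\cap A_1\cap\dots\cap A_m$ is an intersection of $2m+1$ members of $\mc A$, so it is enough to show that it is contained in $\cl(A)$ for each $A\in\mc A$.

Let $\alpha$ be one of its elements. By the choice of $D$,
\[\alpha<\ssup D\le\ssup(A\cap A_1\cap\dots\cap A_m).\]
Hence there is $\beta\ge\alpha$ in $A\cap A_1\cap\dots\cap A_m$. Each $A_i$ contains both $\alpha$ and $\beta$, so $e_\beta(\alpha)\in A_i^*$. By \eqref{ind}, $e_\beta(\alpha)\in\cl'(A^*)$. Since $\beta\in A$, we get $\alpha\in\cl(A)$.
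\end{proof}

The second step uses dilations to pass from two points to $m$ points.

\begin{lemma}\label{mwise}
Suppose that $\ka$ is regular and that $X$ has a $\ka$-linking map. Then for every $m\ge1$ there are $R_m<\infty$ and $F_m:X\to[X]^{<\ka}$ such that $F_m(x)\con B(x,R_m)$ for all $x$, and
\[F_m(x_1)\cap\dots\cap F_m(x_m)\ne\emptyset\]
whenever the set $\{x_1,\dots,x_m\}$ has diameter at most $2$.
\end{lemma}

\begin{proof}
Let $F$ be a $\ka$-linking map with constant $R$. Put $F_1(x):=\{x\}$ and $R_1:=0$. Given $F_m$ and $R_m$, let $r:=2R_m+2$, let $G(z):=rF(z/r)$, and define
\[F_{m+1}(x):=\bigcup_{z\in F_m(x)}G(z),\qquad R_{m+1}:=R_m+rR.\]
These sets have size less than $\ka$, by regularity. Suppose that $\{x_1,\dots,x_{m+1}\}$ has diameter at most $2$. Choose $z\in\bigcap_{i\le m}F_m(x_i)$ and $z'\in F_m(x_{m+1})$. Then $\|z-z'\|\le r$, so $G(z)\cap G(z')$ is nonempty. It is contained in each $F_{m+1}(x_i)$.
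\end{proof}

\begin{proof}[{\sc Proof of Theorem \ref{pairs}}]
Fix $n<\om$ and a dense set $S\con X$ with $|S|\le\la^{+n}$, and a map $q:X\to S$ with $\|q(x)-x\|\le1$. Let $\cl$ and $m$ be given by Lemma \ref{helly}, let $F_m$ be given by Lemma \ref{mwise} for $\ka=\cf(\la)$, and put $A(x):=q[F_m(x)]$.

Given $x\in X$, apply Lemma \ref{helly} to the family $\{A(y):y\in B(x,1)\}$. We obtain $x_1,\dots,x_m\in B(x,1)$ such that
\[A(x_1)\cap\dots\cap A(x_m)\con\cl(A(y))\quad\text{for every }y\in B(x,1).\]
The set on the left is nonempty; let $c(x)$ be one of its elements. Then $\|c(x)-x\|\le R_m+2$. Moreover $c[B(y,1)]\con\cl(A(y))$ for every $y$, so $c$ is a $\la$-selector.
\end{proof}

\begin{remark}
Together with Example \ref{lp}, the theorem gives $\rpc\ell_p(\la^{+n})\le\la$ for all $1\le p<\infty$ and all infinite $\la$. For $p=1$ this is the upper bound of \cite{AvKoRo}. The space $\ell_1(\la^{+\om})$ shows that the bound on the density in Theorem \ref{pairs} is optimal.
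\end{remark}

\section{Lower bounds from eventual dominance}

In this section we prove the following.

\begin{theorem}\label{lower}
\leavevmode
\begin{enumerate}[(a)]
\item Let $\la>\om_1$ be regular, and suppose that $\om^\om$ contains a $<^*$-increasing sequence of length $\la$. Then $\ell_\infty$ has a closed subspace $X$ with $\rpc X=\dens X=\la$.
\item $\rpc\ell_\infty>\om$.
\end{enumerate}
Consequently, $\rpc\ell_\infty\ge\mk b$.
\end{theorem}

We use sums of characteristic functions along interlacing tuples, as is done for tuples of countable ordinals in \cite{PeHoKa} and \cite{Ka}. Identify $\ell_\infty$ with $\ell_\infty(\om\times\om)$. To a tuple $v=(f_1,\dots,f_l)$ of elements of $\om^\om$ we associate the vector
\[x_v(n,m):=\#\{i:m<f_i(n)\}.\]
Note that $x_{u\cat v}=x_u+x_v$. We say that $v$ and $v'=(g_1,\dots,g_l)$ \emph{interlace} when for every $n$ there is $0\le i_0\le l$ such that
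\begin{enumerate}[(i)]
\item $f_i(n)=g_i(n)$ for $1\le i\le i_0$;
\item $f_i(n)\le g_{i+1}(n)$ and $g_i(n)\le f_{i+1}(n)$ for $i_0<i<l$.
\end{enumerate}
In this situation the indices $i\le i_0$ contribute equally to $x_v(n,m)$ and $x_{v'}(n,m)$. If an index $i_0<i<l$ is counted in one of these numbers, then $i+1$ is counted in the other. Therefore
\begin{equation}\label{close}
\|x_{u\cat v}-x_{u\cat v'}\|\le1\quad\text{whenever $v$ and $v'$ interlace.}
\end{equation}

\subsection{Large sets of tuples}

Let $\theta$ be regular and uncountable, let $P\con\om^\om$, and let $\mc I$ be an ideal on $P$ such that
\begin{enumerate}[({I}.1)]
\item $P\notin\mc I$, and $\mc I$ is closed under unions of fewer than $\theta$ sets;
\item $\{f\in P:g\not<^*f\}\in\mc I$ for every $g\in P$.
\end{enumerate}
Then any fewer than $\theta$ elements of $P$ have a $<^*$-upper bound in $P$. For a set $T$ of tuples and a tuple $u$, write $T_u:=\{v:u\cat v\in T\}$.

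\begin{definition}
A subset of $P^0=\{\emptyset\}$ is \emph{large} when it is nonempty. A set $T\con P^{j+1}$ is \emph{large} when $\{f\in P:T_f\text{ is large}\}\notin\mc I$.
\end{definition}

By induction on $j$, the set $P^j$ is large, and a union of fewer than $\theta$ subsets of $P^j$ that are not large is not large.

\begin{lemma}\label{disjoint}
Let $X$ be a subspace of $\ell_\infty$ containing $x_f$ for all $f\in P$, and suppose that $c$ is a $\mu$-selector on $X$ for some $\mu<\theta$. Then there are a cardinal $\nu<\mu$, a tuple $u$ of elements of $P$, an integer $l\ge1$, and for each $\xi<\theta$ a function $f^\xi\in P$ and a large set $T^\xi\con P^{l-1}$, such that the sets
\[X^\xi:=\{x_{u\cat f^\xi\cat v}:v\in T^\xi\}\]
have the following properties.
\begin{enumerate}[(a)]
\item $|c[B(x,1)]|=\nu$ for every $\xi$ and every $x\in X^\xi$.
\item The sets $c[X^\xi]$, $\xi<\theta$, are pairwise disjoint.
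\end{enumerate}
In particular, one cannot choose one point from each of more than $\nu$ of the sets $X^\xi$ so that the chosen points have mutual distances at most $1$.
\end{lemma}

\begin{proof}
Fix an integer $k>2\sup_x\|c(x)-x\|$. For $v=(f_1,\dots,f_k)\in P^k$ define
\[s(v)(n):=\min\{m:c(x_v)(n,m)<k/2\}.\]
Since $x_v(n,m)=k$ for $m<\min_if_i(n)$ and $x_v(n,m)=0$ for $m\ge\max_if_i(n)$, the function $s(v)$ is well defined and
\begin{equation}\label{between}
\min_if_i\le s(v)\le\max_if_i.
\end{equation}
Observe that $s(v)$ depends only on $c(x_v)$. By (I.1) there are $\nu<\mu$ and a large set $S\con P^k$ such that $|c[B(x_v,1)]|=\nu$ for all $v\in S$.

Given $u\in P^j$, $j\le k$, we say that $T\con S_u$ is \emph{bounded over $u$} when there is $g\in P$ with $s(u\cat v)\le^*g$ for all $v\in T$. Call the pair $(u,T)$ \emph{free} when $T\con S_u$ is large and no large subset of $T$ is bounded over $u$. For each $g\in P$, every large subset of $P^k$ contains a tuple all of whose entries are $>^*g$, by (I.2). So \eqref{between} shows that $(\emptyset,S)$ is free. It also shows that no pair with $u$ of length $k$ is free. Fix a free pair $(u,T)$ with the length $j$ of $u$ largest possible, and let $l:=k-j\ge1$.

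We choose $f^\xi$, $T^\xi$ and auxiliary functions $g^\xi\in P$ recursively. At stage $\xi$, let $g\in P$ be an upper bound of $\{g^\eta:\eta<\xi\}$. Since $(u,T)$ is free, the set
\[T':=\{v\in T:s(u\cat v)\not\le^*g\}\]
is large. Choose $f^\xi$ such that $T'_{f^\xi}$ is large. The pair $(u\cat f^\xi,T'_{f^\xi})$ is not free. Hence there are a large set $T^\xi\con T'_{f^\xi}$ and $g^\xi\in P$ such that $s(u\cat f^\xi\cat v)\le^*g^\xi$ for all $v\in T^\xi$. The values of $s$ obtained at earlier stages are $\le^*g$, and those obtained at stage $\xi$ are not. This gives (b), and (a) holds by the choice of $S$.
\end{proof}

\subsection{Finding interlacing tuples}

\begin{proof}[{\sc Proof of Theorem \ref{lower}(a)}]
Let $P$ be the range of the given sequence, $\mc I:=[P]^{<\la}$ and $\theta:=\la$. Let $X$ be the closed linear span of $\{x_f:f\in P\}$. Then $\dens X\le\la$. Suppose that $\mu:=\rpc X<\la$, and apply Lemma \ref{disjoint} to a $\mu$-selector. The cardinal $\chi:=\max\{\nu^+,\om_1\}$ is regular and smaller than $\la$.

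We define tuples $v^\xi=(f^\xi_1,\dots,f_l^\xi)\in\{f^\xi\}\times T^\xi$, $\xi<\chi$, one coordinate at a time, keeping the corresponding sections of the sets $T^\xi$ large. Put $f_1^\xi:=f^\xi$. When all the $f_i^\xi$ have been chosen and $i<l$, let $h_i\in P$ be an upper bound for them, and choose each $f_{i+1}^\xi>^*h_i$. This is possible by (I.2).

For each $\xi$ there is $n_\xi$ such that $f_i^\xi(n)\le h_i(n)\le f_{i+1}^\xi(n)$ for all $i<l$ and $n\ge n_\xi$. There are $\chi$ indices $\xi$ for which both $n_\xi$ and the restrictions of the entries of $v^\xi$ to $n_\xi$ are the same. The corresponding tuples interlace pairwise. By \eqref{close}, this contradicts Lemma \ref{disjoint}.
\end{proof}

For (b) there is no room for the final counting argument, so the finite errors have to be controlled in advance. We do this with an ideal modelled on the meager ideal of Hechler's dominating forcing.

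\begin{proof}[{\sc Proof of Theorem \ref{lower}(b)}]
Let $P:=\om^\om$ and $\theta:=\om_1$. We say that $\sigma\in\om^{<\om}$ is a \emph{stem} of $A\con P$ when for every $h\in\om^\om$ there is $f\in A$ extending $\sigma$ with $f(n)\ge h(n)$ for all $n\ge|\sigma|$. Let $\mc I$ consist of the countable unions of sets without a stem.

\begin{claim}
$\mc I$ satisfies \textup{(I.1)} and \textup{(I.2)}.
\end{claim}

\begin{proof}[Proof of Claim]
The choice $h=g+1$ shows that $\{f:g\not<^*f\}$ has no stem. It remains to see that $P\notin\mc I$. Let $A_m$, $m<\om$, be sets without a stem, and define $f$ recursively. Given $f\restriction m$, choose $h_m$ witnessing that $f\restriction m$ is not a stem of $A_m$, and put $f(m):=\max_{i\le m}h_i(m)$. Then $f(n)\ge h_m(n)$ for $n\ge m$, so $f\notin A_m$ for every $m$.
\end{proof}

We extend the notion of stem to sets of tuples. The nonempty subset of $P^0$ has the empty \emph{stem sequence}. A set $T\con P^{j+1}$ has stem sequence $(\sigma_0,\dots,\sigma_j)$ when $\sigma_0$ is a stem of the set of those $f$ for which $T_f$ has stem sequence $(\sigma_1,\dots,\sigma_j)$.

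\begin{claim}
Every large set has a stem sequence whose terms have nonincreasing lengths.
\end{claim}

\begin{proof}[Proof of Claim]
We use induction. Let $T\con P^{j+1}$ be large. There are only countably many sequences, so there is $(\sigma_1,\dots,\sigma_j)$ with nonincreasing lengths such that the set $A$ of those $f$ for which $T_f$ has this stem sequence is not in $\mc I$. Let $n:=|\sigma_1|$, or $n:=0$ if $j=0$. For some $\tau\in\om^n$ the set $\{f\in A:f\restriction n=\tau\}$ is not in $\mc I$, and so it has a stem $\sigma_0$. Necessarily $|\sigma_0|\ge n$, and $\sigma_0$ is also a stem of $A$.
\end{proof}

Suppose now that $\ell_\infty$ has an $\om$-selector, and apply Lemma \ref{disjoint}; here $\nu$ is finite. We can find a set $E\con\om_1$ with $\nu+1$ elements such that the sets $T^\xi$, $\xi\in E$, have a common stem sequence $(\sigma_2,\dots,\sigma_l)$ with nonincreasing lengths, and the functions $f^\xi$, $\xi\in E$, have a common restriction $\sigma_1$ to $|\sigma_2|$. If $l=1$ we take $\sigma_1:=\emptyset$.

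Put $f_1^\xi:=f^\xi$. Using the stem sequence, choose successively, for $i=1,\dots,l-1$ and all $\xi\in E$, functions $f_{i+1}^\xi$ extending $\sigma_{i+1}$ such that
\[f_{i+1}^\xi(n)\ge\max_{\eta\in E}f_i^\eta(n)\quad\text{for }n\ge|\sigma_{i+1}|,\]
and such that the section of $T^\xi$ at $(f_2^\xi,\dots,f_{i+1}^\xi)$ has stem sequence $(\sigma_{i+2},\dots,\sigma_l)$. The tuples $(f_1^\xi,\dots,f_l^\xi)$ belong to $\{f^\xi\}\times T^\xi$. They interlace pairwise: at the coordinate $n$ take $i_0:=\#\{i:n<|\sigma_i|\}$. Again \eqref{close} contradicts Lemma \ref{disjoint}.
\end{proof}

The last assertion of Theorem \ref{lower} follows from (b) when $\mk b=\om_1$, and from (a) otherwise.

\section{The possible values of the point character}

\begin{theorem}\label{values}
\leavevmode
\begin{enumerate}[(a)]
\item $\mk b\le\rpc\ell_\infty\le\mk c<(\rpc\ell_\infty)^{+\om}$.
\item Assume $V=L$, and let $\cf(\la)>\om$ and $n<\om$. Then $\rpc\ell_\infty=\la$ and $\mk c=\la^{+n}$ hold in some ccc forcing extension. For regular $\la$, it is enough to assume GCH.
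\end{enumerate}
\end{theorem}

What is still missing for the proof is a source of linking maps on $\ell_\infty$.

\subsection{Interpolation of sets}

Following \cite{FuKoSh}, a family $\mc B\con\mc P(\om)$ has the \emph{$\la$-Freese--Nation property} when there is $\Phi:\mc B\to[\mc B]^{<\la}$ such that, whenever $a\con b$ are in $\mc B$, some $e\in\Phi(a)\cap\Phi(b)$ satisfies $a\con e\con b$.

\begin{proposition}\label{FNlink}
Let $\la$ be regular and uncountable. If $\mc P(\om)$ has the $\la$-Freese--Nation property, then $\ell_\infty$ has a $\la$-linking map.
\end{proposition}

\begin{proof}
Write $\{x\ge t\}$ for $\{n:x(n)\ge t\}$, and let $\mc E(x):=\bigcup_{t\in\mathbb Z}\Phi(\{x\ge t\})$. Let $F(x)$ consist of those points of $B(x,3)$ that are integer linear combinations of $1_\om$ and of the functions $1_e$, $e\in\mc E(x)$. Then $|F(x)|<\la$.

Suppose that $\|x-y\|\le1$. For each $t\in\mathbb Z$ we have $\{x\ge t+1\}\con\{y\ge t\}$, so there is $e_t\in\mc E(x)\cap\mc E(y)$ between these two sets. Fix an integer $K\ge\|x\|+2$ and put
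\[z:=-K1_\om+\sum_{-K<t\le K}1_{e_t}.\]
Coordinatewise, $\lfloor x\rfloor-1\le z\le\lfloor y\rfloor$. Hence $z\in F(x)\cap F(y)$.
\end{proof}

\subsection{Adding Cohen reals}

The next result is proved in \cite{FuKoSh} for $\la=\om_1$. The same ideas work for other regular cardinals, and we give the details.

\begin{proposition}\label{cohen}
Let $\la=\la^{\aleph_0}$ be regular, let $\theta<\la^{+\om}$, and let $G$ be generic for the Cohen forcing $\mathrm{Fn}(\theta,2)$. In $V[G]$, the family $\mc P(\om)$ has the $\la$-Freese--Nation property.
\end{proposition}

\begin{proof}
For $I\con\theta$ in $V$, let $G_I$ be the restriction of $G$ to $I$ and let $\mc B_I:=\mc P(\om)\cap V[G_I]$. We work in $V[G]$.

\begin{claim}
For every $a\con\om$ and every such $I$ there is a countable set $L_I(a)\con\mc B_I$ with the following property: if $b\in\mc B_I$ is comparable with $a$ under inclusion, then some member of $L_I(a)$ lies between $a$ and $b$.
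\end{claim}

\begin{proof}[Proof of Claim]
There is a countable set $J\con\theta\setminus I$ in $V$ such that $a$ has an $\mathrm{Fn}(J,2)$-name $\dot a$ in $V[G_I]$. Using the forcing relation of $V[G_I]$, let $L_I(a)$ consist of the sets
\[a_p:=\{n:p\Vdash n\in\dot a\}\quad\text{and}\quad a^p:=\{n:p\not\Vdash n\notin\dot a\},\qquad p\in G_J.\]
If $b\con a$, then some $p\in G_J$ forces this, and $b\con a_p\con a$. Similarly, $a\con b$ gives $a\con a^p\con b$ for some $p\in G_J$.
\end{proof}

We prove by induction on $|I|$ that $\mc B_I$ has the $\la$-Freese--Nation property. If $|I|\le\la$, then $|\mc B_I|\le\la$. Well-order $\mc B_I$ in type at most $\la$, and let $\Phi(a)$ consist of $a$ and its predecessors. Given $a\con b$, the earlier of the two sets is in $\Phi(a)\cap\Phi(b)$.

Otherwise $|I|=\mu^+$ for some $\mu\ge\la$. In $V$, write $I$ as the union of a continuous increasing chain $(I_\alpha)_{\alpha<\mu^+}$ of sets of size at most $\mu$. Let $\Phi_\alpha$ witness the property for $\mc B_{I_\alpha}$. Since names for subsets of $\om$ can be taken with countable support, each $a\in\mc B_I$ belongs to some $\mc B_{I_\alpha}$, and the least such index $\alpha(a)$ has cofinality at most $\om$. Fix a countable cofinal subset $E(a)$ of $\alpha(a)$, and define by recursion on $\alpha(a)$
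\[\Phi(a):=\Phi_{\alpha(a)}(a)\cup\bigcup\{\Phi(e):\beta\in E(a),\ e\in L_{I_\beta}(a)\}.\]
These sets have size less than $\la$.

We check the interpolation property for $a\con b$ by induction on $\max\{\alpha(a),\alpha(b)\}$. If the two indices are equal, use $\Phi_{\alpha(a)}$. If $\alpha(a)<\alpha(b)$, choose $\beta\in E(b)$ with $\beta\ge\alpha(a)$, and then $e\in L_{I_\beta}(b)$ with $a\con e\con b$. By induction, some set between $a$ and $e$ belongs to $\Phi(a)\cap\Phi(e)\con\Phi(a)\cap\Phi(b)$. The case $\alpha(b)<\alpha(a)$ is symmetric.
\end{proof}

\begin{proof}[{\sc Proof of Theorem \ref{values}}]
(a): The first two inequalities follow from Theorem \ref{lower} and Theorem \ref{known}(b). Let $\la:=\rpc\ell_\infty$, and recall that $\ell_\infty$ contains $\ell_1(\mk c)$ isometrically. If $\la^{+\om}\le\mk c$, then Theorem \ref{known} gives $\la\ge\rpc\ell_1(\la^{+\om})=\la^{+\om}$, which is absurd.

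(b): Suppose first that $\la$ is regular and GCH holds. Pass to the usual ccc extension satisfying Martin's Axiom and $\mk c=\la$. There $\la^{\aleph_0}=\la$, and there is a $<^*$-increasing sequence of length $\la$. Now add $\la^{+n}$ Cohen reals. In the final model $\mk c=\la^{+n}$ and the sequence is still increasing, so $\rpc\ell_\infty\ge\la$ by Theorem \ref{lower}. By Propositions \ref{cohen} and \ref{FNlink}, the space $\ell_\infty$ has a $\la$-linking map. Its density is $\la^{+n}$, so Theorem \ref{pairs} gives $\rpc\ell_\infty\le\la$.

Suppose now that $\la$ is singular, and add $\la^{+n}$ Cohen reals to $L$. Then $\mk c=\la^{+n}$, and $\rpc\ell_\infty\ge\rpc\ell_1(\la)=\la$. By a theorem of Fuchino and L. Soukup \cite{FuSo}, in an extension of $L$ by any number of Cohen reals $\mc P(\om)$ has the $\om_1$-Freese--Nation property. So $\ell_\infty$ has an $\om_1$-linking map. As $\om_1\le\cf(\la)$, Theorem \ref{pairs} gives $\rpc\ell_\infty\le\la$.
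\end{proof}

The first step of the induction in Lemma \ref{helly} is not available for countable sets when $\la$ has countable cofinality, and we do not know the answer to the following.

\begin{problem}
Is it consistent that $\rpc\ell_\infty=\aleph_\om$?
\end{problem}

\section{Subspaces of density $\om_1$}

We finish with the embedding theorem.

\begin{theorem}\label{MAthm}
Assume $\MA$. For a Banach space $X$ of density $\om_1$ the following are equivalent.
\begin{enumerate}[(a)]
\item $X$ embeds bi-Lipschitzly into $c_0(\om_1)$.
\item $X$ embeds bi-Lipschitzly into $\ell_\infty$.
\item $X$ embeds coarsely or uniformly into $\ell_\infty$.
\end{enumerate}
\end{theorem}

In view of Theorem \ref{pairs}, we only have to force a linking map with finite values. The single property of $\ell_\infty$ that we use is that an inequality $\|x-y\|>1$ is always witnessed by one of countably many coordinates.

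\begin{lemma}\label{force}
Assume $\MA$, and let $M\con\ell_\infty$ have size at most $\om_1$. There is $F:M\to[M]^{<\om}$ such that $F(x)\con B(x,3)$ for all $x\in M$, and $F(x)\cap F(y)\neq\emptyset$ whenever $x,y\in M$ and $\|x-y\|\le1$.
\end{lemma}

\begin{proof}
Fix a well-ordering $\prec$ of $M$ of type at most $\om_1$. For $x\in M$, let $w(x)$ be the first element of $M\cap B(x,2)$, and let
\[W(x):=\{w(y):y\in M\cap B(x,1)\}.\]
Every element of $W(x)$ lies in $B(x,3)$ and is $\preceq x$.

Let $\mathbb P$ be the set of finite partial functions $p$ from $M$ to $[M]^{<\om}$, ordered by extension, such that for all $x,y\in\dom p$:
\begin{enumerate}[(P.1)]
\item $w(x)\in p(x)\con W(x)$;
\item if $\|x-y\|\le1$, then $w(x)\in p(y)$ or $w(y)\in p(x)$.
\end{enumerate}
Any new point $x$ can be added to the domain of $p$, with the value
\[\{w(x)\}\cup\{w(y):y\in\dom p,\ \|x-y\|\le1\}.\]
If a filter meets the corresponding dense sets, its union is a map $F$ as required. So it remains to prove the following.

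\begin{claim}
$\mathbb P$ is ccc.
\end{claim}

\begin{proof}[Proof of Claim]
Let $p_\xi$, $\xi<\om_1$, be distinct conditions, and let $D_\xi$ be the union of $\dom p_\xi$ and of all the values of $p_\xi$. After passing to an uncountable subfamily, we may assume that the sets $D_\xi$ have the same size and form a $\Delta$-system with root $D$, and that
\[D\prec D_\xi\setminus D\prec D_\eta\setminus D\quad\text{for }\xi<\eta.\]
We may also assume that the increasing bijection $\pi_{\xi\eta}:D_\xi\to D_\eta$ carries $p_\xi$ to $p_\eta$ and commutes with $w$ on $\dom p_\xi$.

For any two points of $D_\xi$ at distance greater than $1$, there are a coordinate $n$ and a rational $t$ such that one point has $n$th coordinate less than $t$ and the other has $n$th coordinate greater than $t+1$. There are countably many possibilities for a system of such witnesses, so we may assume that one system serves for all $\xi$. Consequently, for $x,y\in D_\xi$,
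\begin{equation}\label{twin}
\|x-\pi_{\xi\eta}y\|\le1\quad\text{implies}\quad\|x-y\|\le1\ \text{ and }\ \|\pi_{\xi\eta}x-\pi_{\xi\eta}y\|\le1.
\end{equation}

Put $\pi:=\pi_{01}$. We show that $p_0\cup p_1$ is a condition. If $x$ lies in both domains, then $x\in D$. All elements of $p_0(x)$ are $\preceq x$, so $p_0(x)\con D$ and $p_1(x)=\pi[p_0(x)]=p_0(x)$. Thus $p_0\cup p_1$ is a function.

It remains to check (P.2) for a pair $x,\pi y$, where $x,y\in\dom p_0$ and $\|x-\pi y\|\le1$. By \eqref{twin}, both $\pi x$ and $\pi y$ are within distance $2$ of $x$. Hence $w(\pi x)\preceq x$ and $w(\pi y)\preceq x$. These two points belong to $D_1$, while $x\in D_0$, so they belong to $D$. Since $\pi$ fixes $D$ and commutes with $w$, it follows that
\[w(\pi x)=w(x)\quad\text{and}\quad w(\pi y)=w(y).\]
By \eqref{twin} we also have $\|x-y\|\le1$, so (P.2) applies to $x$ and $y$ in $p_0$. If $w(x)\in p_0(y)$, then $w(x)=\pi w(x)\in p_1(\pi y)$. If $w(y)\in p_0(x)$, then $w(\pi y)\in p_0(x)$.
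\end{proof}
This proves the lemma.
\end{proof}

\begin{proof}[{\sc Proof of Theorem \ref{MAthm}}]
That (a) implies (b) is Theorem \ref{known}(d), and (b) trivially implies (c). Let $\varphi:X\to\ell_\infty$ be a coarse or a uniform embedding. There are $\delta,r,R>0$ such that
\begin{align*}
\|x-y\|\le\delta&\quad\text{implies}\quad\|\varphi(x)-\varphi(y)\|\le r,\\
\|\varphi(x)-\varphi(y)\|\le3r&\quad\text{implies}\quad\|x-y\|\le R.
\end{align*}
Indeed, in the coarse case one chooses $\delta$, $r$, $R$ in this order, and in the uniform case in the opposite order. Composing $\varphi$ with dilations on both sides, we may assume that $\delta=3$ and $r=1$.

Let $S\con X$ be dense and of size $\om_1$, and fix $q:X\to S$ with $\|q(x)-x\|\le1$. Put $M:=\varphi[S]$, and fix $\psi:M\to S$ with $\varphi(\psi(z))=z$ for all $z\in M$. Let $F$ be given by Lemma \ref{force} for $M$, and define
\[F'(x):=\psi[F(\varphi(q(x)))].\]
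This is a finite subset of $B(x,R+1)$. If $\|x-y\|\le1$, then $\|\varphi(q(x))-\varphi(q(y))\|\le1$, so $F'(x)$ meets $F'(y)$. Thus $F'$ is an $\om$-linking map, and $\rpc X=\om$ by Theorem \ref{pairs}. By Theorem \ref{known}(a), $X$ embeds bi-Lipschitzly into some $c_0(\Gamma)$. The image has density $\om_1$, so it is supported on at most $\om_1$ coordinates.
\end{proof}

Applying the theorem, or Aharoni's theorem in the separable case, to closed linear spans of subsets of $\ell_\infty$, we obtain a version for metric spaces.

\begin{corollary}
Assume $\MA$. A metric space of density at most $\om_1$ embeds bi-Lipschitzly into $\ell_\infty$ if and only if it embeds bi-Lipschitzly into $c_0(\om_1)$. \qed
\end{corollary}

\begin{remark}
Neither hypothesis of Theorem \ref{MAthm} can be dropped. Under the Continuum Hypothesis, $\ell_\infty$ has density $\om_1$ and fails (a), by Theorem \ref{lower}(b). So the equivalence is independent of ZFC. Under $\MA$ we have $\mk b\ge\om_2$, and Theorem \ref{lower}(a) gives a subspace of $\ell_\infty$ of density $\om_2$ that embeds coarsely or uniformly into no $c_0(\Gamma)$.
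\end{remark}

\begin{thebibliography}{AvKoLuRo}

\bibitem[Ah]{Ah} I. Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. \textbf{19} (1974), 284--291.

\bibitem[AvKoLuRo]{AvKoLuRo} C. Avart, P. Komj\'ath, T. \L uczak and V. R\"odl, \emph{Colorful flowers}, Topology Appl. \textbf{156} (2009), 1386--1395.

\bibitem[AvKoRo]{AvKoRo} C. Avart, P. Komj\'ath and V. R\"odl, \emph{Note on the point character of $\ell_1$-spaces}, Israel J. Math. (2013).

\bibitem[FuKoSh]{FuKoSh} S. Fuchino, S. Koppelberg and S. Shelah, \emph{Partial orderings with the weak Freese--Nation property}, Ann. Pure Appl. Logic \textbf{80} (1996), 35--54.

\bibitem[FuSo]{FuSo} S. Fuchino and L. Soukup, \emph{More set-theory around the weak Freese--Nation property}, Fund. Math. \textbf{154} (1997), 159--176.

\bibitem[GoLaZi]{GoLaZi} G. Godefroy, G. Lancien and V. Zizler, \emph{The non-linear geometry of Banach spaces after Nigel Kalton}, Rocky Mountain J. Math. \textbf{44} (2014), 1529--1583.

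\bibitem[HaJoSc]{HaJoSc} P. H\'ajek, M. Johanis and Th. Schlumprecht, \emph{Remarks on the point character of Banach spaces and non-linear embeddings into $c_0(\Gamma)$}, arXiv:2401.00831.

\bibitem[Ka]{Ka} N. J. Kalton, \emph{Lipschitz and uniform embeddings into $\ell_\infty$}, Fund. Math. \textbf{212} (2011), 53--69.

\bibitem[Kun]{Kun} K. Kunen, \emph{Set theory. An introduction to independence proofs}, North-Holland, Amsterdam, 1980.

\bibitem[Kur]{Kur} C. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. \textbf{38} (1951), 14--17.

\bibitem[Pe1]{Pe1} J. Pelant, \emph{Cardinal reflections and point-character of uniformities---counterexamples}, Seminar Uniform Spaces 1973--1974, Prague, 1975.

\bibitem[Pe2]{Pe2} J. Pelant, \emph{Embeddings into $c_0$}, Topology Appl. \textbf{57} (1994), 259--269.

\bibitem[PeHoKa]{PeHoKa} J. Pelant, P. Holick\'y and O. F. K. Kalenda, \emph{$C(K)$ spaces which cannot be uniformly embedded into $c_0(\Gamma)$}, Fund. Math. \textbf{192} (2006), 245--254.

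\bibitem[PeRo]{PeRo} J. Pelant and V. R\"odl, \emph{On coverings of infinite-dimensional metric spaces}, Discrete Math. \textbf{108} (1992), 75--81.

\bibitem[Sh]{Sh} E. V. Shchepin, \emph{On a problem of Isbell}, Soviet Math. Dokl. \textbf{16} (1975), 685--687.

\bibitem[Sw]{Sw} A. Swift, \emph{On coarse Lipschitz embeddability into $c_0(\kappa)$}, Fund. Math. \textbf{241} (2018), 67--81.

\end{thebibliography}
\end{document}
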